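\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{result}[theorem]{Result}

\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\K}{\mathbb K}
\newcommand{\aut}{\operatorname{Aut}}

\title{A short proof of the Giulietti--Korchm\'aros theorems\\ on curves with many automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an automorphism group of an algebraic curve $\cX$ of genus $g\ge2$ in odd characteristic $p$. Giulietti and Korchm\'aros proved that $\cX$ has zero $p$-rank if $g$ is even and $|G|>900g^2$, or if $G$ is solvable and $|G|>84pg^2/(p-2)$. In both cases they also determined the subgroup generated by the $p$-elements of $G$. We give a short proof of both theorems, with the smaller constants $288$ and $72$. It rests on one case distinction, according to the size of the non-tame orbit of $G$, and uses no induction on the genus.
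\end{abstract}

\section{Introduction}

In characteristic zero, a curve of genus $g\ge2$ has at most $84(g-1)$ automorphisms. In characteristic $p>0$, wild ramification allows much larger groups. The work of Stichtenoth \cite{Sti} and Henn \cite{Henn} shows that the largest ones occur on curves of zero $p$-rank: this is the case whenever there are more than $8g^3$ automorphisms. For odd $p$, Giulietti and Korchm\'aros \cite{GK} replaced this cubic threshold by a quadratic one when the group $G$ is solvable or the genus is even. They also described the subgroup $p(G)$ generated by the $p$-subgroups of $G$.

Our purpose is to give a short proof of their two main theorems. Throughout, $\cX$ is a projective, non-singular, irreducible curve of genus $g\ge2$ over an algebraically closed field $\K$ of odd characteristic $p$, and $G$ is a group of $\K$-automorphisms of $\cX$. The cover $\cX\to\cX/G$ is a \emph{Katz--Gabber cover} if $\cX/G$ is rational, $G$ fixes a point, and $G$ has at most one further short orbit, which is tame.

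\begin{theorem}\label{thmA}
If $G$ is solvable and $|G|>72g^2$, then $\cX$ has zero $p$-rank and $G$ fixes a point. Moreover, $p(G)$ is a Sylow $p$-subgroup of $G$ with a cyclic complement, and $\cX\to\cX/G$ is a Katz--Gabber cover.
\end{theorem}

\begin{theorem}\label{thmB}
If $G$ is non-solvable, $g$ is even and $|G|>288g^2$, then $\cX$ has zero $p$-rank. Moreover, for some power $q$ of $p$, the group $p(G)$ is isomorphic to $PSL(2,q)$ or $SL(2,q)$ with $q\ge5$, to $PSU(3,q)$ with $q\equiv1\pmod4$, or to $SU(3,q)$ with $q\equiv5\pmod{12}$.
\end{theorem}

These are Theorems 1.1 and 1.2 of \cite{GK}, where the constants are $84p/(p-2)$ and $900$. There the first theorem is proved by induction on the genus, and the second through a description of all automorphism groups of curves of even genus.

The subject has advanced since. Montanucci \cite{Mon} obtained criteria for zero $p$-rank in arbitrary genus. Tafazolian proved that positive $p$-rank implies $|G|<500g^2$ in every genus \cite{T1}, and classified the groups of order greater than $24g(g-1)$ that act without a common fixed point on a curve of zero $p$-rank \cite{T2}. Both of his papers use the classification of finite simple groups. For solvable groups, Kazemifard \cite{Kaz} developed the inductive method to obtain a sharp bound of order $g^{3/2}$ in positive $p$-rank. These papers go beyond Theorems \ref{thmA} and \ref{thmB} in directions that we do not pursue.

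Our proof runs as follows. The group $G$ has a unique non-tame orbit $\Omega$. Let $S$ be the Sylow $p$-subgroup of the stabilizer of a point of $\Omega$. If $|\Omega|\le6(g-1)$, this stabilizer is so large that the Hurwitz genus formula determines the action of $S$. If $|\Omega|>6(g-1)$, then $S$ is non-abelian, and every normal subgroup of $G$ either acts freely on $\cX$ or contains $S$. This excludes solvable groups at once. For even $g$ it leaves only two families of simple groups to examine, $PSL(3,q)$ and $PSU(3,q)$.

The simplification comes from this case distinction and from the direct treatment of normal subgroups in Lemma \ref{normal}. Several other ingredients are known, and we include their proofs.
\begin{itemize}
\item The divisibility in Lemma \ref{local}, and the use of the integer $b$ and of the Hasse--Arf theorem in Lemma \ref{arith}, appear in \cite{T1}. That paper also reduces its problem to almost simple groups, by a longer route. For the related theory of large $p$-groups fixing a point, see \cite{MR}.
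\item Lemma \ref{orbits} is essentially due to Stichtenoth \cite{Sti}. The two steps of Proposition \ref{small} have counterparts in \cite[Section 3]{Mon} and in \cite{T1}.
\item Lemma \ref{large} is a variant of \cite[Lemma 4.1]{GK}, and Lemma \ref{two} is \cite[Lemma 6.2]{GK}. We also follow \cite{GK} in using Sylow normalizers, representations in characteristic other than $p$, and Hering's theorem.
\end{itemize}

Section \ref{sec2} states the results that we quote. Sections \ref{sec3} and \ref{sec4} deal with the two cases, in arbitrary genus. Theorem \ref{thmA} is proved in Section \ref{sec5} with elementary group theory only. Sections \ref{sec6} and \ref{sec7} contain the proof of Theorem \ref{thmB}, and Section \ref{sec8} shows that both cases occur.

\section{Background and Preliminary Results}\label{sec2}

Let $A\le\aut(\cX)$ and $R\in\cX$. The orbit of $R$ is \emph{short} if the stabilizer $A_R$ is non-trivial. It is \emph{non-tame} if $p$ divides $|A_R|$, and \emph{tame} otherwise. We write $A_R^{(i)}$ for the ramification groups in the lower numbering, and put
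$$w_R(A)=\sum_{i\ge1}\bigl(|A_R^{(i)}|-1\bigr).$$
This number is even, as $p$ is odd, and it is positive exactly when the orbit of $R$ is non-tame. The different exponent at $R$ is $|A_R|-1+w_R(A)$. Hence the Hurwitz genus formula reads
\begin{equation}\label{hur}
2g-2=|A|\bigl(2g(\cX/A)-2\bigr)+\sum_{o}\bigl(|A|+|o|(w_o-1)\bigr),
\end{equation}
where $o$ runs over the orbits of $A$, and $w_o=w_R(A)$ for $R\in o$. A tame orbit with stabilizers of order $e$ contributes $|A|(1-1/e)$ to the sum. A non-tame orbit contributes more than $|A|$.

\begin{result}[{\cite[Chapter IV]{Ser}}]\label{ram}
The ramification groups have the following properties.
\begin{itemize}
\item[\rm(i)] $A_R=A_R^{(1)}\rtimes H$, where $A_R^{(1)}$ is a $p$-group and $H$ is cyclic of order prime to $p$.
\item[\rm(ii)] If $A_R^{(1)}\ne A_R^{(2)}$, then $H$ acts faithfully by conjugation on $A_R^{(1)}/A_R^{(2)}$.
\item[\rm(iii)] {\rm(Hasse--Arf)} If $A_R$ is abelian and $A_R^{(j)}\ne A_R^{(j+1)}$ with $j\ge1$, then $|A_R|$ divides $|A_R^{(1)}|+\dots+|A_R^{(j)}|$.
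\end{itemize}
\end{result}

\begin{result}[{\cite[Chapter 11]{HKT}}]\label{classical}
The following statements hold.
\begin{itemize}
\item[\rm(i)] If all orbits of $A$ are tame, then $|A|\le84(g-1)$.
\item[\rm(ii)] If a tame Galois cover $\cY\to\mathbb P^1$ is unramified outside two given points, then it is cyclic and totally ramified over both, and $\cY$ is rational. In particular, a tame Galois cover of $\mathbb P^1$ with at most one branch point is trivial.
\item[\rm(iii)] If a $p$-group $S$ fixes a point of $\cX$ and acts freely elsewhere, and $\cX/S$ is rational, then $\cX$ has zero $p$-rank.
\end{itemize}
\end{result}

Claims (i) and (ii) are standard consequences of the Hurwitz genus formula, and (iii) is a special case of the Deuring--Shafarevich formula. The remaining results of this section are needed only for Theorem \ref{thmB}.

\begin{result}[Feit--Thompson \cite{FT}]\label{odd}
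Finite groups of odd order are solvable.
\end{result}

\begin{result}[Brauer--Suzuki \cite{BS}, Alperin--Brauer--Gorenstein \cite{ABG}]\label{rank}
A non-abelian finite simple group contains a Klein four-group. If it contains no elementary abelian group of order $8$, then it is one of $PSL(2,q)$, $PSL(3,q)$, $PSU(3,q)$ with $q$ odd, $PSU(3,4)$, ${\rm Alt}_7$ and $M_{11}$.
\end{result}

Apart from $PSL(3,q)$ and $PSU(3,q)$ with $q$ odd, the groups on this list have abelian Sylow subgroups for all odd primes. For the last three this is clear, since their orders are not divisible by the cube of an odd prime.

\begin{result}[{\cite[Kapitel II]{Hup}, \cite[Sections 3.3 and 3.6]{Wil}}]\label{lin}
Let $q=p^k$. Let $N=PSL(3,q)$ and $\epsilon=1$, or $N=PSU(3,q)$ and $\epsilon=-1$. Put $\mu=\gcd(3,q-\epsilon)$. Then $|\aut(N)|=2k\mu|N|$. A Sylow $p$-subgroup $U$ of $N$ has order $q^3$, and its normalizer is $W=U\rtimes T$, with $T$ abelian of order $(q-1)(q-\epsilon)/\mu$.
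\begin{itemize}
\item[\rm(i)] In $PSL(3,q)$, the index of $W$ is $(q+1)(q^2+q+1)$, and $T$ is not cyclic.
\item[\rm(ii)] In $PSU(3,q)$, the index of $W$ is $q^3+1$, and $U$ is sharply transitive on the cosets of $W$ other than $W$. The center $Z(U)$ has order $q$, and is both the commutator subgroup and the Frattini subgroup of $U$. The group $T$ is irreducible on $U/Z(U)$ and transitive on the non-trivial characters of $Z(U)$.
\end{itemize}
\end{result}

In both cases $[N:W]<2|U|$ and $|T|\ge2(q-1)\ge2k(p-1)\ge2k\mu$. Therefore
\begin{equation}\label{borel}
|\aut(N)|<2|W|^2 .
\end{equation}

\begin{result}[{Hering \cite[Theorem 2.4]{Her}}]\label{hering}
Let a finite group act transitively, not necessarily faithfully, on a set of size $n>2$. Suppose that the stabilizer of a point has a normal subgroup $S$ which is sharply transitive on the other points. Let $E$ be the normal closure of $S$. Then one of the following holds, where $q$ is a prime power.
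\begin{itemize}
\item[\rm(i)] $E\cong PSL(2,q)$ or $SL(2,q)$, and $n=q+1$.
\item[\rm(ii)] $E\cong PSU(3,q)$ or $SU(3,q)$, and $n=q^3+1$.
\item[\rm(iii)] $E$ is a group of Ree type, or $E\cong P\Gamma L(2,8)$.
\item[\rm(iv)] $E$ is sharply $2$-transitive.
\item[\rm(v)] $E\cong Sz(q)$ with $q$ even and $n=q^2+1$, or $n$ is the square of an odd prime.
\end{itemize}
\end{result}

The groups in (iii) contain an elementary abelian group of order $8$.

\section{Short orbits and $p$-rank}\label{sec3}

We begin with two lemmas on groups with a normal Sylow $p$-subgroup.

\begin{lemma}\label{local}
Let $R$ lie in a non-tame orbit of $A$, and write $A_R=S\rtimes H$ with $S=A_R^{(1)}$. Then $w=w_R(A)$ is a multiple of $|H|$, and $w\ge|S|-1$. In particular, $w-1\ge|H|/2$ and $w-1\ge|S|/3$.
\end{lemma}

\begin{proof}
The cover $\cX\to\cX/A$ factors through $\cX\to\cX/H$, which has ramification index $|H|$ and different exponent $|H|-1$ at $R$. By the transitivity of the different, $|S||H|-1+w\equiv-1\pmod{|H|}$. Thus $|H|$ divides $w$. The first term of the sum defining $w$ is $|S|-1\ge2$, and the other claims follow.
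\end{proof}

\begin{lemma}\label{large}
Let $W=U\rtimes T$ be a subgroup of $\aut(\cX)$ with $|W|>12(g-1)$, where $U$ is a $p$-group and $T$ is abelian of order prime to $p$. Let $P$ be a point with $U_P\ne1$, and suppose that $W$ fixes $P$ or that $|T|>4$. Then $W$ has at most two short orbits, $\cX/U$ is rational, $T$ is cyclic, and $W=UW_R$ for every point $R$ in a short orbit of $W$.
\end{lemma}

\begin{proof}
Apply (\ref{hur}) to $W$ and divide by $|W|$. The left side is less than $1/6$, while the orbit of $P$ contributes more than $1$. Hence $\cX/W$ is rational, and the other short orbits contribute less than $7/6$ together. Each of them contributes either $1/2$ or at least $2/3$.

Suppose that there is more than one such orbit. Then there are exactly two, both with stabilizers of order $2$, and (\ref{hur}) becomes
$$2g-2=[W:W_P]\,(w_P(W)-1).$$
The last factor is odd, so $W\ne W_P$ and therefore $|T|>4$. The images in $T\cong W/U$ of these stabilizers of order $2$ generate a subgroup $T_0$ of order at most $4$. Thus $\cX/UT_0\to\cX/W$ is a non-trivial tame Galois cover with at most one branch point, against Result \ref{classical}(ii).

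So $W$ has at most two short orbits. The other claims follow from Result \ref{classical}(ii) applied to $\cX/U\to\cX/W$, whose inertia groups are the groups $UW_R/U$.
\end{proof}

From now on we assume that
\begin{equation}\label{hyp}
|G|>72g^2 .
\end{equation}
Since $g^2\ge4(g-1)$, this gives $|G|>288(g-1)$. By Result \ref{classical}(i), $G$ has a non-tame orbit $\Omega$. We fix $P\in\Omega$, write $G_P=S\rtimes H$ with $S=G_P^{(1)}$, and put
$$n=|\Omega|,\qquad s=|S|,\qquad h=|H|,\qquad w=w_P(G)=w_P(S).$$
Thus $|G|=nsh$.

\begin{lemma}\label{orbits}
The curve $\cX/G$ is rational. Besides $\Omega$, the group $G$ has at most one short orbit, and such an orbit is tame.
\end{lemma}

\begin{proof}
Otherwise $g(\cX/G)\ge1$, or the orbits other than $\Omega$ contribute at least $|G|$ to (\ref{hur}). In either case $2g-2\ge n(w-1)$. Lemma \ref{local} then gives $4(g-1)^2\ge n^2sh/6\ge|G|/6$, against (\ref{hyp}).
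\end{proof}

Let $\Delta$ be the tame short orbit if there is one, and any orbit other than $\Omega$ if not. Its stabilizers are cyclic, of order $m\ge1$ prime to $p$. Now (\ref{hur}) reads
\begin{equation}\label{main}
2g-2=n(w-1)-|\Delta|,\qquad |\Delta|=nsh/m .
\end{equation}
Both theorems will be deduced from the following property.
\begin{itemize}
\item[$(*)$] \emph{$\cX/S$ is rational, $S$ acts freely on $\cX\setminus\{P\}$, and $n=1$ or $n=s+1$.}
\end{itemize}
By Result \ref{classical}(iii), $(*)$ implies that $\cX$ has zero $p$-rank.

\begin{proposition}\label{small}
If $n\le6(g-1)$, then $(*)$ holds. If also $n>1$, then $G_P$ acts freely outside $\Omega$.
\end{proposition}

\begin{proof}
By (\ref{hyp}), $|G_P|>12(g-1)>n$. So Lemma \ref{large} applies to $G_P$, and $\cX/S$ is rational. By Lemma \ref{orbits}, $S$ acts freely outside $\Omega$. This settles the case $n=1$.

Let $n>1$. Since $n<|G_P|$, all orbits of $G_P$ in $\Omega$ are short. By Lemma \ref{large}, the short orbits of $G_P$ are exactly $\{P\}$ and $\Omega\setminus\{P\}$, and $S$ is transitive on the latter. Hence a point $R\in\Omega\setminus\{P\}$ has stabilizer of order $|S_R|h$ in $G_P$. If $S_R\ne1$, then (\ref{hur}) for $G_P$ and Lemma \ref{local} give
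$$2g=(w+1)+(n-1)\bigl(w_R(G_P)-1\bigr)\ge s+\frac{nh}{4}\ge\sqrt{nsh}.$$
This contradicts (\ref{hyp}). Hence $S_R=1$ and $n=s+1$.
\end{proof}

\section{Normal subgroups of large automorphism groups}\label{sec4}

In this section we assume that $n>6(g-1)$. By (\ref{main}),
\begin{equation}\label{eta}
\eta:=\frac{2g-2}{n}=w-1-\frac{sh}{m}\qquad\mbox{satisfies}\qquad 0<\eta<\frac13 .
\end{equation}

\begin{lemma}\label{arith}
We have $h=(1+\eta)m$. The group $S$ is non-abelian, and $H$ acts faithfully on it by conjugation.
\end{lemma}

\begin{proof}
By Lemma \ref{local}, $b=mw/h-s$ is an integer. From (\ref{eta}) we get $bh=(1+\eta)m$, so $b\ge1$ and
$$w=(1+\eta)\Bigl(1+\frac sb\Bigr).$$

Suppose that $b\ge2$. Then $s-1\le w<(2s+4)/3$. As $w$ is even, this forces $s\in\{3,5\}$ and $w=s-1$, so that $h$ divides $s-1$. Hence in
$$\frac{2g-2}{|G|}=\frac{s-2}{sh}-\frac1m$$
the first fraction on the right is one of $\frac13,\frac16,\frac35,\frac3{10},\frac3{20}$. The least positive value of such a difference is $\frac3{20}-\frac17=\frac1{140}$. This gives $|G|\le280(g-1)$, against (\ref{hyp}).

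Thus $b=1$, which is the first claim. Moreover,
$$\rho:=\sum_{i\ge2}\bigl(|S_P^{(i)}|-1\bigr)=w-(s-1)=2+\eta(s+1).$$
Since $\rho$ is even, $\eta(s+1)\ge2$, and so $s\ge7$. Therefore
$$0<\rho<2+\frac{s+1}{3}\le\frac{2s}{3}.$$
It follows that $u=|S_P^{(2)}|$ satisfies $3\le u<s$. By Result \ref{ram}(ii), $H$ acts faithfully on $S$.

Let $j\ge2$ be the last index with $S_P^{(j)}=S_P^{(2)}$. If $S$ were abelian, Result \ref{ram}(iii) would show that $s$ divides $(j-1)u$. Then $\rho\ge(j-1)(u-1)\ge2s/3$, a contradiction.
\end{proof}

\begin{lemma}\label{normal}
Let $L$ be a normal subgroup of $G$ which does not act freely on $\cX$. Then $L$ is transitive on $\Omega$, it contains $S$, and $|H\cap L|\ge5$.
\end{lemma}

\begin{proof}
The cover $\cX\to\cX/L$ ramifies at all points of $\Omega$ or at all points of $\Delta$. Both sets have more than $2g-2$ points, since $|\Delta|=n(w-1-\eta)>2n/3$. By the Hurwitz genus formula, $\cX/L$ is rational. The $p$-subgroups of $PGL(2,\K)$ are abelian, so Lemma \ref{arith} gives $S\cap L\ne1$. Thus $w_P(L)\ge2$.

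Let $L$ have $a$ orbits on $\Omega$ and $c$ orbits on $\Delta$, the latter with stabilizers of order $m'$. Applying (\ref{hur}) to $L$ and dividing by $n=a|L|/|L_P|$, we obtain
$$\eta=w_P(L)-1+\frac{|L_P|}{a}\left[a-2+c\Bigl(1-\frac1{m'}\Bigr)\right].$$
Since $\eta<1$, the expression in square brackets is negative, so $a=1$. Since $\eta$ is not an integer, $m'\ge2$. The negativity of the bracket now gives $c=1$.

Hence $L$ is transitive on $\Omega$ and on $\Delta$. Transitivity on $\Delta$ shows that $[G:L]=m/m'$ is prime to $p$, so $S\le L$. Transitivity on $\Omega$ then gives $[G:L]=h/|H\cap L|$. By Lemma \ref{arith}, $|H\cap L|=(1+\eta)m'$. So $\eta m'$ is a positive integer, whence $m'\ge4$ and $|H\cap L|\ge5$.
\end{proof}

Let $M$ be maximal among the normal subgroups of $G$ that act freely on $\cX$, and put $\bar G=G/M$. Since $G_P\cap M=1$, we may identify $S$ and $H$ with their images in $\bar G$.

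\begin{proposition}\label{quot}
Every non-trivial normal subgroup of $\bar G$ contains the non-abelian group $S$. In particular, $G$ is not solvable.
\end{proposition}

\begin{proof}
By the maximality of $M$, Lemma \ref{normal} applies to the preimage of such a subgroup. Thus the non-trivial group $\bar G$ has no non-trivial abelian normal subgroup.
\end{proof}

\section{Large solvable automorphism groups}\label{sec5}

We now prove Theorem \ref{thmA}. Let $G$ be solvable. Proposition \ref{quot} shows that $n\le6(g-1)$. By Proposition \ref{small}, $(*)$ holds, and so $\cX$ has zero $p$-rank. If $n=1$, then $G=S\rtimes H$ and $p(G)=S$, and the cover is a Katz--Gabber cover by Lemma \ref{orbits}. It remains to exclude $n=s+1$.

In that case, (\ref{hur}) for $S$ gives $2g-2=w-n$. Comparison with (\ref{main}) yields $|\Delta|=sw$, that is, $w=nh/m$. Since $h$ divides $w$, we obtain
\begin{equation}\label{solv}
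m\mid n,\qquad 2g-2=n\,\frac{h-m}{m}.
\end{equation}
The permutation group $\hat G$ induced by $G$ on $\Omega$ is solvable and $2$-transitive. Hence $\hat G=V\rtimes\hat G_P$, with $V$ elementary abelian of order $n$. As $n$ is even, $V$ is a $2$-group. The group $S$ acts freely on $V\setminus\{1\}$. It is therefore a Frobenius complement of odd prime power order, and so it is cyclic \cite[Theorem 10.3.1]{Gor}.

Suppose first that $|\hat G_P|$ is even. Then an involution $\tau\in\hat G$ fixes $P$ and a second point. It acts on $\Omega\setminus\{P\}$ as it acts on $S$ by conjugation, that is, by inversion. So $\tau$ has exactly two fixed points, and $|C_V(\tau)|=2$. The endomorphism $v\mapsto vv^\tau$ of $V$ has its kernel and its image in $C_V(\tau)$, whence $n=4$. But then $|G|=12h\le12w=24(g+1)$, against (\ref{hyp}).

Suppose next that $|\hat G_P|$ is odd, so that $V$ is the Sylow $2$-subgroup of $\hat G$. For $Q\in\Delta$, the group $G_Q$ is a cyclic $2$-group by (\ref{solv}). It meets $G_P$ trivially by Proposition \ref{small}, so it embeds in $V$. Thus $m\le2$. Since $h>m$, the fraction $(h-m)/m$ is at least $1/2$ and at least $h/6$. Now (\ref{solv}) gives $4(g-1)^2\ge n^2h/12>|G|/12$, again against (\ref{hyp}). This proves Theorem \ref{thmA}.

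\section{Large automorphism groups in even genus}\label{sec6}

In this section $g$ is even and $|G|>288g^2$. Our goal is the following statement.

\begin{proposition}\label{even}
Property $(*)$ holds.
\end{proposition}

The parity of $g$ restricts the $2$-subgroups of $G$.

\begin{lemma}\label{two}
Every $2$-subgroup $D$ of $G$ has a cyclic subgroup of index at most $2$.
\end{lemma}

\begin{proof}
If all orbits of $D$ had size divisible by $4$, then $4$ would divide $2g-2$ by (\ref{hur}). So a subgroup of index at most $2$ in $D$ fixes a point. It is cyclic by Result \ref{ram}(i).
\end{proof}

By Proposition \ref{small}, we may assume for the rest of the section that $n>6(g-1)$. Take $M$ and $\bar G$ as in Section \ref{sec4}. Let $\bar g$ be the genus of $\bar\cX=\cX/M$, and let $\bar P$ and $\bar\Omega$ be the images of $P$ and $\Omega$. Since $M$ acts freely, $\bar\Omega$ is the only non-tame orbit of $\bar G$, the stabilizer of $\bar P$ is $S\rtimes H$, and $g-1=|M|(\bar g-1)$. Hence $|M|$ is odd, $\bar g\ge2$, and
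\begin{equation}\label{bar}
|\bar G|>288\,|M|\,(\bar g-1)^2 .
\end{equation}
Let $N$ be a minimal normal subgroup of $\bar G$. By Lemma \ref{normal}, $N$ is transitive on $\bar\Omega$, it contains $S$, and $|H\cap N|\ge5$.

\begin{lemma}\label{socle}
The group $N$ is $PSL(3,q)$ or $PSU(3,q)$ for a power $q$ of $p$, and $\bar G$ embeds in $\aut(N)$.
\end{lemma}

\begin{proof}
As $N$ is non-abelian, it is a direct product of non-abelian simple groups. Since $|M|$ is odd, Lemma \ref{two} shows that $N$ contains no elementary abelian group of order $8$. By Result \ref{rank}, $N$ is simple. As it contains the non-abelian $p$-group $S$, it is $PSL(3,q)$ or $PSU(3,q)$ with $q$ odd. The centralizer of $N$ is normal in $\bar G$ and does not contain $S$. It is trivial by Proposition \ref{quot}, so $\bar G$ embeds in $\aut(N)$.

Suppose that $p\nmid q$. View $N$ inside $PSL(3,F)$, where $F$ is the algebraic closure of $\mathbb F_q$. Let $\tilde S$ be the unique Sylow $p$-subgroup of the preimage of $S$ in $SL(3,F)$. Representations of a $p$-group over $F$ are completely reducible, and the irreducible ones are induced from linear characters. Since $\tilde S$ is non-abelian, it follows that $p=3$ and that, in a suitable basis, $\tilde S$ permutes the three coordinate axes cyclically. Its commutator subgroup is diagonal, and is not scalar because $S$ is non-abelian. The characters by which this subgroup acts on the axes are permuted cyclically and are not all equal, so they are distinct. Therefore the normalizer of $S$ permutes the axes.

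Consequently $B=S\rtimes(H\cap N)$ has an abelian normal subgroup $D$ with $B/D\le{\rm Sym}_3$. A generator $x$ of $H\cap N$ has order prime to $3$, so $x^2$ lies in the $3'$-part of $D$. This subgroup is normal in $B$ and meets $S$ trivially, so it centralizes $S$. By Lemma \ref{arith}, $x^2=1$. This contradicts $|H\cap N|\ge5$.
\end{proof}

\begin{lemma}\label{unitary}
The group $N$ is $PSU(3,q)$, and $S$ is a Sylow $p$-subgroup of $N$. Property $(*)$ holds for the action of $\bar G$ on $\bar\cX$, and $|M|<q^{10}/144$.
\end{lemma}

\begin{proof}
Let $U$ be a Sylow $p$-subgroup of $N$ containing $S$, and let $W=U\rtimes T$ be its normalizer in $N$. By (\ref{borel}) and (\ref{bar}),
$$|W|^2>144\,|M|\,(\bar g-1)^2 .$$
Hence $|W|>12(\bar g-1)$. Since $|W|<q^5$, we also get $|M|<q^{10}/144$.

If $|T|\le4$, then $q=3$ and $|U|=27$. The non-abelian group $S$ then equals $U$, so $H\cap N$ embeds in $T$, against $|H\cap N|\ge5$. Thus $|T|>4$, and Lemma \ref{large} applies to $W$ on $\bar\cX$. It shows that $\bar\cX/U$ is rational, $T$ is cyclic, and $W=UW_{\bar P}$. By Result \ref{lin}(i), $N=PSU(3,q)$.

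Since $W_{\bar P}$ normalizes $S$, the subgroup $SZ(U)/Z(U)$ of the abelian group $U/Z(U)$ is invariant under $W$. It is non-trivial because $S$ is non-abelian. Result \ref{lin}(ii) gives $SZ(U)=U$, and then $S=U$.

So $W=SW_{\bar P}$ fixes $\bar P$. Conversely $N_{\bar P}$ normalizes $S$, and hence $N_{\bar P}=W$. By Result \ref{lin}(ii), $S$ is sharply transitive on $\bar\Omega\setminus\{\bar P\}$. It acts freely outside $\bar\Omega$, as all other orbits of $\bar G$ are tame.
\end{proof}

\begin{lemma}\label{trivial}
The group $M$ is trivial.
\end{lemma}

\begin{proof}
By Lemma \ref{unitary}, the curve $\cX/MS=\bar\cX/S$ is rational, and the only short orbit of $MS$ on $\cX$ is that of $P$. Its stabilizers are conjugates of $S$, so they lie in the normal subgroup $[M,S]S$ of $MS$. The cover $\cX/[M,S]S\to\cX/MS$ is therefore unramified, hence trivial. Thus $M=[M,S]$.

Suppose that $M\ne1$. By Result \ref{odd}, the quotient of $M$ by some characteristic subgroup is a non-trivial elementary abelian $\ell$-group $A$, with $\ell$ an odd prime. The group $\bar G$ acts on $A$, and $A=[A,S]$. This is impossible for a $p$-group acting on a non-trivial $p$-group, so $\ell\ne p$. It also shows that the simple group $N$ acts non-trivially, hence faithfully, on $A$.

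Decompose $A\otimes\overline{\mathbb F}_\ell$ into eigenspaces for $Z(S)$. Some non-trivial character of $Z(S)$ occurs, so all $q-1$ of them occur by Result \ref{lin}(ii). Each of these eigenspaces is invariant under $S$, and $Z(S)=[S,S]$ acts on it with determinant $1$. Its dimension is therefore a multiple of $p$. Hence
$$27^{\,q-1}\le\ell^{\,p(q-1)}\le|M|<q^{10}/144 .$$
This fails for $q=3$. It then fails for all $q\ge3$, because $(4/3)^{10}<27$.
\end{proof}

Proposition \ref{even} follows from Lemmas \ref{unitary} and \ref{trivial}.

\section{Proof of Theorem \ref{thmB}}\label{sec7}

By Proposition \ref{even}, $(*)$ holds, and so $\cX$ has zero $p$-rank. Since $G_P$ is solvable and $G$ is not, $n=s+1$. Thus $S$ is sharply transitive on $\Omega\setminus\{P\}$. Its index $nh$ in $G$ is prime to $p$, so its normal closure is $p(G)$. This group is transitive on $\Omega$, whence $G=p(G)H$. Therefore $G/p(G)$ is cyclic and $p(G)$ is non-solvable.

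We apply Result \ref{hering} with $E=p(G)$. Case (v) does not occur, since $n$ is even. In Case (iv), $E$ would be an extension of an elementary abelian group by $S$, hence solvable. Case (iii) is excluded by Lemma \ref{two}.

In Case (i), $q=s$ is a power of $p$, and $q\ge5$ because $E$ is non-solvable. In Case (ii), $q^3=s$, so again $q$ is a power of $p$. If $q\equiv3\pmod4$, the diagonal matrices with respect to an orthonormal basis provide a subgroup $C_4\times C_4$ in both $SU(3,q)$ and $PSU(3,q)$, against Lemma \ref{two}. Hence $q\equiv1\pmod4$. Finally, $SU(3,q)$ differs from $PSU(3,q)$ only if $3$ divides $q+1$, and then $q\equiv5\pmod{12}$. This proves Theorem \ref{thmB}.

\section{Examples}\label{sec8}

Both cases of the proof occur; see \cite[Chapters 11 and 12]{HKT} for the curves below. Let $q\equiv1\pmod4$ be a sufficiently large power of $p$, and take $G=\aut(\cX)$.

The Roquette curve $y^2=x^q-x$ has even genus $g=(q-1)/2$ and $|G|=2q(q^2-1)$. Here $n=q+1=2g+2$, so Proposition \ref{small} applies.

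The Hermitian curve $y^q+y=x^{q+1}$ has even genus $g=q(q-1)/2$ and $G=PGU(3,q)$. Here $n=q^3+1>6(g-1)$, and
$$s=q^3,\qquad h=q^2-1,\qquad m=q^2-q+1,\qquad \eta=\frac{q-2}{q^2-q+1},$$
in agreement with Lemma \ref{arith}.

\end{document}
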